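\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\allowdisplaybreaks[1]
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Sym}{\mathrm{Sym}_0}

\title{Non-confluence of co-adapted Brownian motions\\ on nilpotent Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kendall conjectured that Brownian motion can be coupled in a co-adapted way together with any finite family of its iterated integrals. This article disproves the conjecture. We first exhibit an eleven-dimensional Carnot group on which the top component of every stochastic Jacobi field is a local martingale that cannot approach the origin. We then pass from infinitesimal to finite variations, and show that a negative power of a homogeneous norm of the relative position is a supermartingale under every co-adapted coupling. It follows that, in each dimension $m\geq 3$, the iterated integrals of order at most $k$ admit a successful co-adapted coupling if and only if $k\leq 2$. For $k\geq 3$, two co-adapted copies with different initial values stay a positive distance apart forever, although their laws merge in total variation.
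\end{abstract}

\begin{flushleft}
{\bf MSC2020 Subject Classifications: 60J60, 60H10, 58J65}
\end{flushleft}

\section{Introduction and main results}
A coupling of a diffusion consists of two copies of the process on one probability space. It is called successful if the copies meet almost surely. Most couplings in stochastic analysis are co-adapted: the correlation of the two driving noises is chosen at each instant from the observed past. The reflection coupling \cite{LR86} and its Riemannian version \cite{Ken86,Cra91} are the basic examples, and they lead to gradient estimates and Liouville theorems. For a hypoelliptic diffusion, such a choice acts directly only on the directions of the noise, and the other coordinates must be brought together indirectly. The model case is Brownian motion together with finitely many of its iterated integrals.

We first fix the setting. Let $G$ be a Carnot group, that is, a simply connected Lie group whose Lie algebra has a grading $\fg_1\oplus\dots\oplus\fg_k$ and is generated by $\fg_1=\R^m$. We regard the standard basis $e_1,\dots,e_m$ of $\R^m$ as left-invariant vector fields, and denote the Carnot--Carath\'eodory distance by $\rho$. Brownian motion on $G$ is the solution of
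\begin{equation}\label{BM}
dX_t=\sum_{i=1}^m e_i(X_t)\circ dB^i_t,
\end{equation}
where $B$ is a standard Brownian motion on $\R^m$ with $B_0=0$. Let $\bF_{m,k}$ be the free nilpotent group of rank $m$ and step $k$. Brownian motion on $\bF_{m,k}$ is the collection of all iterated Stratonovich integrals of $B$ of order at most $k$.

\begin{dfn}
Let $X$ and $X'$ be solutions of \eqref{BM} with deterministic starting points, driven by $B$ and $B'$. The pair $(X,X')$ is a co-adapted coupling if $B$ and $B'$ are Brownian motions with respect to a common filtration $\{\cF_t\}_{t\geq0}$. It is successful if almost surely $X_t=X'_t$ for some $t<\infty$.
\end{dfn}

Such couplings are also called Markovian or immersion couplings. Ben Arous, Cranston and Kendall \cite{BCK95} constructed successful ones for planar Brownian motion with its L\'evy area, and for real Brownian motion with its time integral. Kendall and Price \cite{KP04} added any finite number of iterated time integrals. Step two was then settled in every dimension.

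\begin{thm}[\cite{BCK95,Ken07}]\label{StepTwo}
For every $m\geq2$ and every pair of starting points in $\bF_{m,2}$, there exists a successful co-adapted coupling.
\end{thm}

In \cite{Ken07}, Kendall conjectured that the L\'evy areas can be replaced by any finite family of iterated path and time integrals, provided that the initial values are algebraically compatible. For Stratonovich path integrals the algebraic relations are the shuffle identities, which define $\bF_{m,k}$. The conjecture therefore contains the assertion that Theorem \ref{StepTwo} holds for every step $k$. Banerjee and Kendall \cite{BK18} continued this programme with polynomial line integrals of planar Brownian motion.

Some limitations of co-adapted couplings are known. They can be slower than general couplings \cite{BK16,BGM18}, and on the Heisenberg group they cannot keep the distance bounded in $L^2$ \cite{BJ20}. These results concern rates and moments in situations where successful co-adapted couplings exist. As far as we know, no obstruction to their existence on a Carnot group has been found before.

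We show that the conjecture fails at step three. Let $\Sym$ be the space of traceless symmetric $3\times3$ matrices, with the inner product $\langle z,z'\rangle=2\operatorname{tr}(zz')$. For $y,e\in\R^3$ put
\[
y\odot e:=\frac12(ye^{\top}+ey^{\top})-\frac13(y\cdot e)I\in\Sym .
\]
On the orthogonal sum $\fg=\fg_1\oplus\fg_2\oplus\fg_3=\R^3\oplus\R^3\oplus\Sym$ we define an antisymmetric bracket by
\begin{equation}\label{bracket}
[e,e']=\frac32\,e\times e'\in\fg_2,\qquad [y,e]=\frac53\,y\odot e\in\fg_3\qquad(e,e'\in\fg_1,\ y\in\fg_2),
\end{equation}
all brackets of total degree greater than three being zero. The numerical factors only fix the scales of the layers. Let $\bG$ be the corresponding Carnot group. For $\xi=(x,y,z)\in\fg\setminus\{0\}$, define $N(\xi)>0$ by
\begin{equation}\label{gauge}
\frac{|x|^2}{N(\xi)^2}+\frac{|y|^2}{N(\xi)^4}+\frac{|z|^2}{N(\xi)^6}=1,
\end{equation}
and put $N(0)=0$. Homogeneous norms with a Euclidean unit ball were introduced by Hebisch and Sikora \cite{HS90}. We can now state the main result.

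\begin{thm}\label{Main}
Let $(X,X')$ be any co-adapted coupling on $\bG$. Put $\xi_t=\log(X_t^{-1}X'_t)$ and $\kappa=1/2000$. Then, for all $t_0\geq0$ and $r>0$,
\begin{equation}\label{hitting}
\Prob\Big(\inf_{t\geq t_0}N(\xi_t)<r\ \Big|\ \cF_{t_0}\Big)\leq\Big(\frac{r}{N(\xi_{t_0})}\Big)^{\kappa}\quad\text{a.s. on }\{\xi_{t_0}\neq0\}.
\end{equation}
If $X_0\neq X_0'$, then almost surely the two processes never meet, and $N(\xi)^{-\kappa}$ is a supermartingale.
\end{thm}

Together with Theorem \ref{StepTwo}, this decides the coupling problem for all free nilpotent groups of rank at least three.

\begin{thm}\label{Free}
Let $m\geq3$ and $k\geq3$. Every co-adapted coupling $(X,X')$ on $\bF_{m,k}$ with $X_0\neq X'_0$ satisfies
\[
\inf_{t\geq0}\rho(X_t,X'_t)>0\quad\text{a.s.}
\]
Hence, for $m\geq3$, Brownian motions from two distinct points of $\bF_{m,k}$ admit a successful co-adapted coupling if and only if $k\leq2$.
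\end{thm}

\begin{rem}
In the terminology of \cite{BBC07}, every co-adapted coupling in Theorem \ref{Free} is shy. The obstruction comes from adaptedness alone; see Section \ref{Further}. We have not tried to optimize $\kappa$, and we make no assertion about rank $m=2$.
\end{rem}

The choice of $\bG$ comes from infinitesimal couplings. Okazaki \cite{Oka26} differentiates the image of a Markov process under a harmonic map along an infinitesimal symmetry of the process. The derivative, a stochastic Jacobi field, is again a martingale, and he studies it in a transported frame. For continuous martingales such fields were studied in \cite{AT98}. We use this idea, although we need none of the theorems of \cite{Oka26}. Our symmetries are the left translations of the group and the adapted rotations of the driving noise, the latter being familiar from \cite{Dri92}. In the left-invariant frame of $\bG$, the third component of the Jacobi field is a local martingale for every choice of the symmetry. Moreover, the trace of its covariance is at least $5/2$ times the largest eigenvalue. A ratio greater than two is a well-known criterion for transience; see \cite{PPS13} for a discrete version.

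An actual coupling is not infinitesimal. Reflection can bring $x$ to zero, rotation gives $y$ a drift, and $z$ acquires a nonlinear drift which the Jacobi field does not see. The main work is to show that, for the norm \eqref{gauge}, these gains are always outweighed by the noise that accompanies them.

The article is organized as follows. Section \ref{Ito} develops the It\^o calculus for relative positions and Jacobi fields on $\bG$. Section \ref{Proof} contains the proof of Theorem \ref{Main}. In Section \ref{Examples} we apply it to families of iterated integrals and prove Theorem \ref{Free}. Section \ref{Further} discusses couplings that are not co-adapted and an analytic consequence.

Filtrations satisfy the usual conditions, and $a\vee b=\max\{a,b\}$. We also keep to the following notation:
\begin{itemize}
\item $[\cdot,\cdot]$ is always a Lie bracket, and $dM\,dM'$ is the differential of a quadratic covariation;
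\item $x,y,z$ are the components of $\xi\in\fg$ in $\fg_1,\fg_2,\fg_3$;
\item $\delta_r$ is the dilation of a Carnot group or of its Lie algebra, which multiplies the $j$-th layer by $r^j$.
\end{itemize}

\section{It\^o calculus for relative positions and Jacobi fields}\label{Ito}
We start with the algebraic properties of \eqref{bracket}.

\begin{lem}\label{algebra}
The bracket \eqref{bracket} makes $\fg$ a graded Lie algebra generated by $\fg_1$. For $x,y,e\in\R^3$,
\begin{gather}
|y\odot e|^2=|y|^2|e|^2+\frac13(y\cdot e)^2,\label{norm}\\
\sum_{j=1}^3(x\times e_j)\odot e_j=0.\label{trace}
\end{gather}
\end{lem}
\begin{proof}
The Jacobi identity has to be checked only on $\fg_1$. The cyclic sum of $(e\times e')\odot e''$ is an alternating trilinear map, and its value at $(e_1,e_2,e_3)$ is $\sum_je_j\odot e_j=0$. Clearly $\fg_1$ generates $\fg$. Formula \eqref{norm} follows from
\[
\operatorname{tr}\big((y\odot e)^2\big)=\frac12\big(|y|^2|e|^2+(y\cdot e)^2\big)-\frac13(y\cdot e)^2.
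\]
The sum in \eqref{trace} is the symmetric part of the skew-symmetric matrix of the map $e\mapsto x\times e$.
\end{proof}

Let $(X,X')$ be a co-adapted coupling on $\bG$, and put
\[
U=B'-B,\qquad S=\frac12(B+B').
\]
The relative position satisfies a closed equation driven by $U$ and $S$.

\begin{prop}\label{relative}
The process $\xi=\log(X^{-1}X')=(x,y,z)$ satisfies
\begin{equation}\label{Strat}
d\xi=dU+[\xi,\circ\, dS]+\frac1{12}[\xi,[\xi,\circ\, dU]].
\end{equation}
In It\^o form,
\begin{equation}\label{ItoForm}
\begin{aligned}
dx&=dU,\\
dy&=[x,dS]+\frac12\sum_{i,j}[e_i,e_j]\,dU^idS^j,\\
dz&=[y,dS]+\frac1{12}[x,[x,dU]]-\frac16\sum_{i,j}[[x,e_i],e_j]\,dU^idU^j.
\end{aligned}
\end{equation}
\end{prop}
\begin{proof}
For $a,a'\in\fg_1$, the Baker--Campbell--Hausdorff formula gives
\[
\frac{d}{d\varepsilon}\Big|_{\varepsilon=0}\log\big(e^{-\varepsilon a}e^{\xi}e^{\varepsilon a'}\big)=a'-a+\frac12[\xi,a+a']+\frac1{12}[\xi,[\xi,a'-a]].
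\]
The Stratonovich chain rule now yields \eqref{Strat}, and the first two lines of \eqref{ItoForm} follow. Since $dU^idU^j$ is symmetric in $i,j$, the It\^o correction in the third layer is
\[
\sum_{i,j}[[x,e_i],e_j]\Big(\frac12\,dS^idS^j-\frac1{24}\,dU^idU^j\Big).
\]
We substitute $dS^idS^j=(e_i\cdot e_j)\,dt-\frac14dU^idU^j$. The $dt$ term vanishes by \eqref{trace}, and $\frac18+\frac1{24}=\frac16$.
\end{proof}

Linearizing \eqref{Strat} at the trivial coupling $X'=X$ gives
\begin{equation}\label{Jacobi}
dJ=dM+[J,\circ\, dB],
\end{equation}
where $M$ is a $\fg_1$-valued continuous local martingale. We call any solution of \eqref{Jacobi} a stochastic Jacobi field. Left translations correspond to $M=0$. The rotations $dB\mapsto\exp(\varepsilon R_t)\,dB$, with $R$ bounded, predictable and skew-symmetric, correspond to $M=\int R\,dB$. The next proposition is the infinitesimal form of Theorem \ref{Main}.

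\begin{prop}\label{JacobiProp}
Let $J=(J^{(1)},J^{(2)},J^{(3)})$ be a stochastic Jacobi field with a deterministic initial value. Then $J^{(3)}$ is a local martingale. If $J^{(3)}_0\neq0$, then
\[
\Prob\Big(\inf_{t\geq0}|J^{(3)}_t|<r\Big)\leq\big(r/|J^{(3)}_0|\big)^{1/2}\quad\text{for all }r>0.
\]
\end{prop}
\begin{proof}
The It\^o correction of $[J^{(2)},\circ\, dB]$ is $\frac12\sum_j[[J^{(1)},e_j],e_j]\,dt$, which vanishes by \eqref{trace}. Thus $dJ^{(3)}=\frac53J^{(2)}\odot dB$. By \eqref{norm}, every unit vector $\hat z\in\Sym$ satisfies
\[
\sum_j\langle\hat z,y\odot e_j\rangle^2\leq\frac43|y|^2=\frac25\sum_j|y\odot e_j|^2.
\]
The Hessian of $|z|^{-1/2}$ in the direction $\zeta$ is $-\frac12|z|^{-5/2}\big(|\zeta|^2-\frac52\langle z/|z|,\zeta\rangle^2\big)$. Hence, for $r<|J^{(3)}_0|$, the process $|J^{(3)}|^{-1/2}$ stopped when $|J^{(3)}|$ reaches $r$ is a bounded supermartingale. The estimate follows.
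\end{proof}

We return to finite couplings and describe them by their correlation matrices, as in \cite{BCK95,Ken07}. By the Kunita--Watanabe inequality, $dB'^idB^j=C^{ij}_t\,dt$ for a predictable matrix process $C_t$ of operator norm at most one. We call such matrices contractions. By \eqref{ItoForm}, the finite variation part of $f(\xi_t)$ is $\int\cL_{C_t}f(\xi_t)\,dt$, where $\cL_C$ is a degenerate elliptic operator on $\fg$ without zeroth-order term. This operator depends affinely on $C$. Comparing degrees in \eqref{ItoForm}, we also see that
\begin{equation}\label{homog}
\cL_C(f\circ\delta_r)=r^2(\cL_Cf)\circ\delta_r.
\end{equation}
By the singular value decomposition, every contraction is a convex combination of orthogonal matrices. It therefore suffices to understand $\cL_O$ for $O\in O(3)$.

\begin{lem}\label{normalform}
Let $O\in O(3)$. There exist a unit vector $n$ and numbers $c,s\geq0$ with $c^2+s^2=1$ for which the following holds. Take any unit vector $f_1\perp n$, put $f_2=n\times f_1$, and set
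\[
(u_1,\sigma_1)=(2sf_2,cf_1),\quad(u_2,\sigma_2)=(-2sf_1,cf_2),\quad
(u_3,\sigma_3)=\begin{cases}(0,n)&\text{if }\det O=1,\\(2n,0)&\text{if }\det O=-1.\end{cases}
\]
Then $\cL_Of=Df(b)+\frac12\sum_{i=1}^3D^2f(V_i,V_i)$, where
\begin{gather*}
V_i=\Big(u_i,\ \frac32\,x\times\sigma_i,\ \zeta_i+\omega_i\Big),\qquad
\zeta_i=\frac53\,y\odot\sigma_i,\qquad\omega_i=-\frac5{24}(x\times u_i)\odot x,\\
b=\sum_{i=1}^3\Big(0,\ \frac34\,u_i\times\sigma_i,\ -\frac5{12}(x\times u_i)\odot u_i\Big).
\end{gather*}
\end{lem}
\begin{proof}
There is a unit vector $n$ with $On=(\det O)n$, and $O$ acts on $n^\perp$ as a rotation about $n$ through an angle $2\theta$. Changing the sign of $n$ if necessary, we may take $\theta\in[0,\pi/2]$. Put $c=\cos\theta$ and $s=\sin\theta$. The vectors
\[
a_i=cf_i-s\,n\times f_i\quad(i=1,2),\qquad a_3=(\det O)n
\]
form an orthonormal basis, and $Oa_i=cf_i+s\,n\times f_i$ for $i=1,2$. The covariations corresponding to $C=O$ are those of $dB=\sum_ia_i\,dW^i$ and $dB'=\sum_iOa_i\,dW^i$, where $W$ is a standard Brownian motion. For this pair, $dU=\sum_iu_i\,dW^i$ and $dS=\sum_i\sigma_i\,dW^i$. It remains to insert these expressions and \eqref{bracket} in \eqref{ItoForm}.
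\end{proof}

\section{Proof of Theorem \ref{Main}}\label{Proof}
Our aim is the inequality $\cL_CN^{-\kappa}\leq0$ on $\fg\setminus\{0\}$. The function $N$ is smooth there by the implicit function theorem, and $N\circ\delta_r=rN$. Until Proposition \ref{super}, we fix $O\in O(3)$ and a point $\xi=(x,y,z)$ with $N(\xi)=1$, and use the notation of Lemma \ref{normalform}. Put
\[
w_1=|x|^2,\quad w_2=|y|^2,\quad w_3=|z|^2,\qquad \Lambda_1=w_1+2w_2+3w_3,\quad\Lambda_2=w_1+4w_2+9w_3,
\]
so that $w_1+w_2+w_3=1$. For $V\in\fg$ let $\Gamma(V)=\langle(x,2y,3z),V\rangle$. The quantity to be estimated is
\begin{equation}\label{defM}
\cM:=2\langle\xi,b\rangle+\sum_{i=1}^3\Big(|V_i|^2-\frac{2}{\Lambda_2}\Gamma(V_i)^2\Big).
\end{equation}

\begin{lem}\label{reduction}
At the point $\xi$,
\[
\cL_ON^{-\kappa}\leq-\frac{\kappa}{2\Lambda_1}\Big(\cM-\kappa\sum_{i=1}^3|V_i|^2\Big).
\]
\end{lem}
\begin{proof}
Let $\ell=\log N$, and write $\ell'=D\ell(V)$ and $\ell''=D^2\ell(V,V)$. Differentiating \eqref{gauge} twice along the line through $\xi$ with direction $V$, we get
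\[
\Lambda_1\ell'=\langle\xi,V\rangle,\qquad
\Lambda_1\ell''=|V|^2-4\Gamma(V)\ell'+2\Lambda_2\ell'^{\,2}\geq|V|^2-\frac2{\Lambda_2}\Gamma(V)^2.
\]
Hence $2\Lambda_1\cL_O\ell\geq\cM$. Since $|\xi|=1$ and $\Lambda_1\geq1$, we also have $\Lambda_1\ell'^{\,2}\leq|V|^2$. The assertion follows from the identity
$\cL_Oe^{-\kappa\ell}=-\kappa\cL_O\ell+\frac{\kappa^2}2\sum_iD\ell(V_i)^2$, which holds where $\ell=0$.
\end{proof}

Since $\cM$ is continuous in $\xi$, it is enough to estimate it when $w_1,w_2,w_3>0$, and we assume this from now on. Choose a positively oriented orthonormal basis $E_1,E_2,E_3$ of $\R^3$ such that
\[
x=|x|E_1,\qquad n=n_1E_1+n_2E_2.
\]
We take $f_1=E_3$, so that $f_2=n_2E_1-n_1E_2$. Finally, we put
\[
v=\frac32\,y=v_1E_1+v_2E_2+v_3E_3,\qquad\text{so that}\quad|v|^2=\frac94w_2.
\]
The next lemma separates the third layer from the first two and removes the direction of $z$ from the problem.

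\begin{lem}\label{split}
Let $0<\lambda<\Lambda_2$, and put
\[
\mu=\frac{9w_3}{\Lambda_2-\lambda},\qquad\nu=(2\mu-1)\vee0,\qquad K=2.122\,sc\,w_1\sqrt{w_2(1+n_1^2)}.
\]
Then $\cM\geq I_1+I_2-I_3$, where the three terms are defined as follows.
\begin{enumerate}
\item[(1)] If $\det O=1$, then
\begin{align*}
I_1&=8s^2-4sc\,n\cdot v+\frac94w_1(2c^2+s^2n_2^2)-\frac{8w_1}\lambda\big\{(sn_2-cv_2)^2+(c^2+s^2n_2^2)v_3^2\big\},\\
I_2&=\frac{50}9c^2w_2-\frac{100}{27}\nu w_2-(1\vee\nu)\Big\{K+\frac{25}{144}w_1^2s^2(1+n_1^2)\Big\},\\
I_3&=s^2\Big(\frac{10}9w_1n_2^2+\frac52w_3\Big).
\end{align*}
\item[(2)] If $\det O=-1$, then
\begin{align*}
I_1&=4+8s^2-4sc\,n\cdot v+\frac94w_1c^2(1+n_1^2)-\frac{8w_1}\lambda\big\{(sn_2-cv_2)^2+c^2n_1^2v_3^2+n_1^2\big\},\\
I_2&=\Big(\frac{25}9-\frac{100}{27}\nu\Big)c^2w_2-(1\vee\nu)\Big\{K+\frac{25}{144}w_1^2(2s^2+c^2n_2^2)\Big\},\\
I_3&=c^2\Big(\frac{10}9w_1n_2^2+\frac52w_3\Big).
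\end{align*}
\end{enumerate}
\end{lem}
\begin{proof}
Put $\hat z=z/|z|$ and $\gamma_i=x\cdot u_i+2\sigma_i\cdot(v\times x)$. Then $\Gamma(V_i)=\gamma_i+3\langle z,\zeta_i+\omega_i\rangle$, and the Cauchy--Schwarz inequality gives
\[
\frac{\Gamma(V_i)^2}{\Lambda_2}\leq\frac{\gamma_i^2}\lambda+\mu\langle\hat z,\zeta_i+\omega_i\rangle^2.
\]
With the quadratic form $q(\zeta)=|\zeta|^2-2\mu\langle\hat z,\zeta\rangle^2$ on $\Sym$, we obtain
\begin{equation}\label{threesums}
\begin{aligned}
\cM\geq{}&\sum_i\Big(|u_i|^2+v\cdot(u_i\times\sigma_i)+\frac94|x\times\sigma_i|^2-\frac2\lambda\gamma_i^2\Big)\\
&+\sum_iq(\zeta_i+\omega_i)-\frac56\sum_i\langle z,(x\times u_i)\odot u_i\rangle.
\end{aligned}
\end{equation}
We treat the three sums in turn.

For the first sum, note that $\sum_iu_i\times\sigma_i=-4sc\,n$ and
\begin{equation}\label{crosses}
|x\times f_1|^2+|x\times f_2|^2=w_1(1+n_1^2),\qquad|x\times n|^2=w_1n_2^2.
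\end{equation}
Since $v\times x=|x|(v_3E_2-v_2E_3)$, we have
\[
\gamma_1=2|x|(sn_2-cv_2),\qquad\gamma_2=-2|x|cn_1v_3,\qquad
\gamma_3=\begin{cases}2|x|n_2v_3&\text{in case (1)},\\2|x|n_1&\text{in case (2)}.\end{cases}
\]
Using $c^2n_1^2+n_2^2=c^2+s^2n_2^2$, we find that the first sum equals $I_1$.

For the second sum, let $g_1\geq g_2\geq g_3$ be the eigenvalues of the Gram matrix of $\zeta_1,\zeta_2,\zeta_3$. Then $\sum_i\langle\hat z,\zeta_i\rangle^2\leq g_1$, so that
\begin{equation}\label{gram}
\sum_iq(\zeta_i)\geq g_2+g_3-\nu g_1.
\end{equation}
The vectors $\sigma_i$ are mutually orthogonal. Their squared lengths in decreasing order are $(p_1,p_2,p_3)=(1,c^2,c^2)$ in case (1), and $(c^2,c^2,0)$ in case (2). By \eqref{norm} and the min-max principle,
\begin{equation}\label{minmax}
\frac{25}9w_2p_j\leq g_j\leq\frac{100}{27}w_2p_j\qquad(j=1,2,3).
\end{equation}
This is the covariance estimate of Proposition \ref{JacobiProp}, with $S$ in place of $B$. The form $q$ has operator norm $1\vee\nu$, and one of $\zeta_3,\omega_3$ vanishes. Therefore
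\begin{equation}\label{perturb}
\sum_iq(\zeta_i+\omega_i)\geq\sum_iq(\zeta_i)-(1\vee\nu)\Big\{2\sum_{i=1}^2|\zeta_i||\omega_i|+\sum_{i=1}^3|\omega_i|^2\Big\}.
\end{equation}
By \eqref{norm} and \eqref{crosses},
\[
|\zeta_1|^2+|\zeta_2|^2\leq\frac{175}{27}c^2w_2,\qquad|\omega_1|^2+|\omega_2|^2=\frac{25}{144}w_1^2s^2(1+n_1^2).
\]
Moreover, $\omega_3=0$ in case (1), and $|\omega_3|^2=\frac{25}{144}w_1^2n_2^2$ in case (2). Since $2\big(\frac{175}{27}\cdot\frac{25}{144}\big)^{1/2}<2.122$, the first term in the braces of \eqref{perturb} is at most $K$. Thus \eqref{gram}--\eqref{perturb} show that the second sum is at least $I_2$.

For the third sum, the matrix $\sum_iu_iu_i^{\top}$ equals $4s^2I-4s^2nn^{\top}$ in case (1), and $4s^2I+4c^2nn^{\top}$ in case (2). Multiples of $I$ do not contribute, by \eqref{trace}. Also, by \eqref{norm},
\[
\frac{10}3\big|\langle z,(x\times n)\odot n\rangle\big|\leq\frac{10}3\sqrt{w_1w_3}\,|n_2|\leq\frac{10}9w_1n_2^2+\frac52w_3.
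\]
Hence the last term of \eqref{threesums} is at least $-I_3$.
\end{proof}

We first treat rotations. They include the synchronous coupling $O=I$, for which $\cM$ vanishes at $x=y=0$.

\begin{lem}\label{rotation}
If $\det O=1$, then $\cM\geq0.03\,s^2+0.05\,c^2(w_1+w_2)$.
\end{lem}
\begin{proof}
Put
\[
A=5+3w_1,\qquad\eta=\frac{3w_1}A\leq\min\Big\{\frac38,\frac35w_1\Big\},\qquad\tau=\frac{5+2w_1}{6w_1}\geq1.
\]
We apply Lemma \ref{split} with
\begin{equation}\label{lambdaR}
\lambda=w_1+3w_2+\eta w_3=\frac{8w_1}A+(3-\eta)w_2=\frac{8w_1}A\big(1+\tau|v|^2\big).
\end{equation}

To estimate $I_1$, we complete a square. Define vectors in $\R^2$ and a number $h$ by
\[
\bar v=(v_2,v_3),\qquad\bar r=(sn_2,0)-\frac{2c}A\bar v,\qquad h=\Big(1-\frac2A\Big)c.
\]
The expression in braces in $I_1$ equals $H:=|\bar r-h\bar v|^2+\det(\bar r,\bar v)^2$. Expanding the products gives
\[
(1+\tau|\bar v|^2)\Big(|\bar r|^2+\frac{h^2}\tau\Big)-H=(\tau-1)\det(\bar r,\bar v)^2+\frac1\tau(\tau\,\bar r\cdot\bar v+h)^2\geq0.
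\]
Together with \eqref{lambdaR}, this yields
\begin{align*}
\frac{8w_1}\lambda H\leq A|\bar r|^2+\frac{Ah^2}\tau
&=A|\bar r|^2+\frac{54w_1(1+w_1)^2}{25+25w_1+6w_1^2}\,c^2\\
&\leq A|\bar r|^2+2.16\,w_1(1+w_1)c^2.
\end{align*}
On the other hand,
\begin{align*}
8s^2n_2^2-4sc\,n_2v_2&=3(1-w_1)s^2n_2^2+A|\bar r|^2-\frac4Ac^2|\bar v|^2,\\
8s^2n_1^2-4sc\,n_1v_1&\geq3s^2n_1^2-\frac45c^2v_1^2.
\end{align*}
We have $A\geq5$, $\frac45|v|^2=1.8\,w_2$ and $\frac92-2.16(1+w_1)\geq0.18+2.16\,w_2$. Consequently,
\begin{equation}\label{I1R}
I_1\geq s^2\big(3-0.75\,w_1n_2^2\big)+c^2\big(0.18\,w_1+2.16\,w_1w_2-1.8\,w_2\big).
\end{equation}

To estimate $I_2$, we need two bounds for $\nu$. Since $\mu=9w_3/(w_2+(9-\eta)w_3)\leq9/(9-\eta)$,
\begin{equation}\label{nu1}
\nu\leq\frac{9+\eta}{9-\eta}\leq\min\Big\{\frac{25}{23},\ 1+\frac3{20}w_1\Big\}.
\end{equation}
Next, $PQ/(P+Q)\leq(\frac{11}{12})^2P+(\frac1{12})^2Q$ for all $P,Q>0$, by the Cauchy--Schwarz inequality. Taking $P=w_2$ and $Q=\frac{69}8w_3$, we get
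\[
\mu w_2\leq\frac{24}{23}\,\frac{PQ}{P+Q}\leq\frac{121}{138}w_2+\frac1{16}w_3,
\]
and hence
\begin{equation}\label{nu2}
\frac{100}{27}\nu w_2\leq\frac{100}{27}\Big(\frac{52}{69}w_2+\frac18w_3\Big)\leq2.8\,w_2+0.47\,w_3.
\end{equation}
Write $\nu w_2=c^2\nu w_2+s^2\nu w_2$, and use \eqref{nu1} for the first part and \eqref{nu2} for the second. This gives
\[
\frac{50}9c^2w_2-\frac{100}{27}\nu w_2\geq c^2(1.85\,w_2-0.56\,w_1w_2)-s^2(2.8\,w_2+0.47\,w_3).
\]
Since $(\frac{25}{23}\cdot2.122)^2<4\cdot1.6\cdot0.84$, we also have
\[
\frac{25}{23}K\leq1.6\,c^2w_1w_2+0.84\,s^2w_1(1+n_1^2).
\]
Finally, $\frac{25}{23}\cdot\frac{25}{144}w_1^2\leq0.19\,w_1$. Therefore
\begin{equation}\label{I2R}
I_2\geq c^2(1.85\,w_2-2.16\,w_1w_2)-s^2\big(1.03\,w_1(2n_1^2+n_2^2)+2.8\,w_2+0.47\,w_3\big).
\end{equation}

Adding \eqref{I1R} and \eqref{I2R} and subtracting $I_3$, we arrive at
\[
\cM\geq c^2(0.18\,w_1+0.05\,w_2)+s^2\big\{3-w_1(2.06\,n_1^2+2.9\,n_2^2)-2.8\,w_2-2.97\,w_3\big\}.
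\]
The expression in braces is at least $0.03$, because $w_1+w_2+w_3=n_1^2+n_2^2=1$.
\end{proof}

The remaining case contains the reflection coupling.

\begin{lem}\label{reflection}
If $\det O=-1$, then $\cM\geq0.02$.
\end{lem}
\begin{proof}
We apply Lemma \ref{split} with $\lambda=1+3w_2=\Lambda_2-8w_3$. Then $\mu=9/8$ and $\nu=5/4$. The expression in braces in $I_1$ can be rewritten as
\[
(s-cn_2v_2)^2+c^2n_1^2(1+v_2^2+v_3^2),
\]
and $1+v_2^2+v_3^2\leq\lambda$. Put $r=s-\frac c4\,n\cdot v$. Then
\[
8s^2-4sc\,n\cdot v\geq8r^2-\frac98c^2w_2,\qquad s-cn_2v_2=r+\frac c4(n_1v_1-3n_2v_2).
\]
Since $\lambda\geq w_1+4w_2$, the Cauchy--Schwarz inequality gives
\[
\frac{(s-cn_2v_2)^2}\lambda\leq\frac{r^2}{w_1}+\frac{c^2(n_1v_1-3n_2v_2)^2}{64w_2}\leq\frac{r^2}{w_1}+\frac9{256}c^2(n_1^2+9n_2^2).
\]
It follows that
\begin{equation}\label{I1F}
I_1\geq4-c^2\Big\{w_1\Big(\frac{121}{32}n_1^2+\frac9{32}n_2^2\Big)+\frac98w_2\Big\}.
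\end{equation}

Since $2(\frac54\cdot2.122)^2<4\cdot3.52$, we have $\frac54K\leq c^2w_2+3.52\,s^2$. Using also $\frac54\cdot\frac{25}{144}<0.22$, we obtain
\begin{equation}\label{I2F}
I_2\geq-\Big(\frac{50}{27}+1\Big)c^2w_2-0.22\,c^2w_1n_2^2-3.96\,s^2.
\end{equation}
Adding \eqref{I1F} and \eqref{I2F} and subtracting $I_3$, we conclude that
\[
\cM\geq4-3.96\,s^2-c^2\big\{w_1(3.79\,n_1^2+1.62\,n_2^2)+3.98\,w_2+2.5\,w_3\big\}\geq0.02.\qedhere
\]
\end{proof}

\begin{prop}\label{super}
For every contraction $C$, we have $\cL_CN^{-\kappa}\leq0$ on $\fg\setminus\{0\}$.
\end{prop}
\begin{proof}
By \eqref{homog} and the affine dependence on $C$, it suffices to consider $C=O\in O(3)$ and $N(\xi)=1$. By continuity, the bounds of Lemmas \ref{rotation} and \ref{reflection} hold at all such points. From \eqref{norm} and $|\zeta_i+\omega_i|^2\leq2|\zeta_i|^2+2|\omega_i|^2$ we get
\[
|V_i|^2\leq1.1\,|u_i|^2+7.5\,(w_1+w_2)|\sigma_i|^2.
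\]
Here $\sum_i|\sigma_i|^2\leq3$, while $\sum_i|u_i|^2$ equals $8s^2$ if $\det O=1$ and is at most $12$ otherwise. Hence
\[
\sum_i|V_i|^2\leq\begin{cases}32\,s^2+23\,c^2(w_1+w_2)&\text{if }\det O=1,\\40&\text{if }\det O=-1.\end{cases}
\]
In both cases $\cM\geq\kappa\sum_i|V_i|^2$, and Lemma \ref{reduction} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Inequality \eqref{hitting} is trivial where $0<N(\xi_{t_0})\leq r$. We therefore work on the event $\{N(\xi_{t_0})>r\}\in\cF_{t_0}$, and put $T_r=\inf\{t\geq t_0\mid N(\xi_t)\leq r\}$. By It\^o's formula and Proposition \ref{super}, the process $N(\xi_{\min\{t,T_r\}})^{-\kappa}$, $t\geq t_0$, is a local supermartingale. It takes values in $[0,r^{-\kappa}]$, so it is a supermartingale. Hence
\[
r^{-\kappa}\,\Prob(T_r\leq t\mid\cF_{t_0})\leq N(\xi_{t_0})^{-\kappa},
\]
and \eqref{hitting} follows as $t\to\infty$.

If $\xi_0\neq0$, then letting $r\to0$ shows that almost surely $\xi$ never vanishes. Thus $N(\xi)^{-\kappa}$ is a positive local supermartingale on $[0,\infty)$, and it is a supermartingale by Fatou's lemma.
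\end{proof}

\section{Examples}\label{Examples}
Theorem \ref{Main} applies to any system that has Brownian motion on $\bG$ as a factor. We carry this out for the systems in Kendall's conjecture.

\subsection{Free nilpotent groups}
Distinct points of $\bF_{m,k}$ may have the same image in $\bG$. This is why Theorem \ref{Main} was stated for an arbitrary initial time.

\begin{proof}[Proof of Theorem \ref{Free}]
Let $\mathsf I\subset\{1,\dots,m\}$ have three elements. Since $k\geq3$, the projection $\R^m\to\R^3$ onto the coordinates in $\mathsf I$ extends to a homomorphism $\pi_{\mathsf I}\colon\bF_{m,k}\to\bG$ that commutes with dilations. The pair $(\pi_{\mathsf I}X,\pi_{\mathsf I}X')$ is a co-adapted coupling on $\bG$. Denote its relative position by $\xi^{\mathsf I}$. By homogeneity, there is a constant $L$ such that
\begin{equation}\label{compare}
N(\xi^{\mathsf I}_t)\leq L\,\rho(X_t,X'_t).
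\end{equation}
By Theorem \ref{Main}, the following holds almost surely for all $\mathsf I$ and all rational $t_0\geq0$:
\begin{equation}\label{restart}
\xi^{\mathsf I}_{t_0}\neq0\quad\Longrightarrow\quad\inf_{t\geq t_0}N(\xi^{\mathsf I}_t)>0.
\end{equation}

Let $T=\inf\{t\geq0\mid B_t\neq B'_t\}$. Up to time $T$, pathwise uniqueness gives $X_t=X_0Y_t$ and $X'_t=X'_0Y_t$, where $Y$ solves \eqref{BM} from the identity. Thus $X_t^{-1}X'_t$ is conjugate to $X_0^{-1}X'_0$. Conjugation does not change the lowest nonzero component of the logarithm. Hence there is $r_0>0$ such that $\rho(X_t,X'_t)\geq r_0$ for all finite $t\leq T$. This proves the assertion on $\{T=\infty\}$.

On $\{T<\infty\}$, continuity gives a random $T'>T$ with $\rho(X_t,X'_t)\geq r_0/2$ for $t\leq T'$. The process $B'-B$ is not constant on $[T,T']$. So, for some $\mathsf I$, the first component of $\xi^{\mathsf I}$ is nonzero at a rational time $t_0\in(T,T')$. Now \eqref{compare} and \eqref{restart} bound $\rho(X_t,X'_t)$ away from zero for $t\geq t_0$.

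For $k=2$, successful co-adapted couplings exist by Theorem \ref{StepTwo}. For $k=1$, the reflection coupling is successful.
\end{proof}

\subsection{It\^o integrals, time integrals and line integrals}
Brownian motion on $\bG$ has a simple description without groups. In exponential coordinates, \eqref{BM} reads
\[
dx=dB,\qquad dy=\frac12[x,\circ\,dB],\qquad dz=\frac12[y,\circ\,dB]+\frac1{12}[x,[x,\circ\,dB]].
\]
It follows that $d(z+\frac16[y,x])=\frac23[y,\circ\,dB]$. In the coordinates $x$, $\mathsf a=\frac43y$ and $\mathsf q=\frac65(z+\frac16[y,x])$, the process therefore solves
\begin{equation}\label{explicit}
dx=dB,\qquad d\mathsf a=x\times dB,\qquad d\mathsf q=\mathsf a\odot dB.
\end{equation}
The It\^o and Stratonovich forms of \eqref{explicit} agree, because of $e_j\times e_j=0$ and \eqref{trace}. So the counterexample consists of a three-dimensional Brownian motion, its three L\'evy areas and five integrals of third order.

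In either convention, the components of $\mathsf a$ and $\mathsf q$ are fixed linear combinations of iterated integrals. Consider any finite family of iterated path and time integrals that contains all iterated integrals of order at most three of three Brownian coordinates. If the initial values of $(x,\mathsf a,\mathsf q)$ differ, then by Theorem \ref{Main} two co-adapted copies of the family almost surely never meet.

Finally, $d(\mathsf a\odot x-\mathsf q)=(x\times\circ\,dB)\odot x$. Thus \eqref{explicit} is also equivalent to Brownian motion in $\R^3$ together with eight line integrals of polynomial one-forms. The coupling problem treated in the plane in \cite{BK18} therefore has a negative answer in dimension three.

\section{General couplings and doubling of variables}\label{Further}
We recall the standard reason why successful couplings exist once adaptedness is dropped. Let $Y$ be Brownian motion on a Carnot group, started at the identity. By left invariance and scaling,
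\[
\|\mathrm{Law}(gY_t)-\mathrm{Law}(g'Y_t)\|_{\mathrm{TV}}
=\big\|\mathrm{Law}(Y_1)-\mathrm{Law}\big(\delta_{1/\sqrt t}(g^{-1}g')\,Y_1\big)\big\|_{\mathrm{TV}}.
\]
The law of $Y_1$ has a density by H\"ormander's theorem \cite{Hor67}, and translations are continuous in $L^1$. The right-hand side therefore tends to zero as $t\to\infty$. Hence a maximal coupling (see \cite{Tho00}) is successful. On the groups of Theorem \ref{Free}, the largest meeting probability is thus one for general couplings and zero for co-adapted ones.

The analytic counterpart of co-adapted coupling is the doubling of variables of Ishii and Lions \cite{IL90}. To bound $f(g')-f(g)$ for a harmonic function $f$ by this method, one looks for a barrier $\psi(\log(g^{-1}g'))$ that vanishes only on the diagonal and satisfies $\min_C\cL_C\psi<0$ off it. On $\bG$ no such barrier exists, whatever its modulus of continuity.

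\begin{prop}
Let $r>0$, and let $\psi$ be continuous on $\{N\leq r\}$ and of class $C^2$ on $\{0<N<r\}$. Suppose that at each point of $\{0<N<r\}$ there is a contraction $C$ with $\cL_C\psi<0$. Then $\psi(0)\geq\min_{\{N=r\}}\psi$.
\end{prop}
\begin{proof}
For $\varepsilon>0$, the function $\psi_\varepsilon=\psi+\varepsilon N^{-\kappa}$ tends to $+\infty$ at the origin, so it attains its minimum on $\{0<N\leq r\}$. At an interior minimum we would have $\cL_C\psi_\varepsilon\geq0$ for every contraction $C$. This contradicts the hypothesis and Proposition \ref{super}. Therefore $\psi_\varepsilon\geq\min_{\{N=r\}}\psi$. We let $\varepsilon\to0$ and use the continuity of $\psi$ at the origin.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AT98} M. Arnaudon and A. Thalmaier, \emph{Complete lifts of connections and stochastic Jacobi fields}, J. Math. Pures Appl. \textbf{77} (1998), 283--315.
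\bibitem{BGM18} S. Banerjee, M. Gordina and P. Mariano, \emph{Coupling in the Heisenberg group and its applications to gradient estimates}, Ann. Probab. \textbf{46} (2018), 3275--3312.
\bibitem{BK16} S. Banerjee and W. S. Kendall, \emph{Coupling the Kolmogorov diffusion: maximality and efficiency considerations}, Adv. in Appl. Probab. \textbf{48A} (2016), 15--35.
\bibitem{BK18} S. Banerjee and W. S. Kendall, \emph{Coupling polynomial Stratonovich integrals: the two-dimensional Brownian case}, Electron. J. Probab. \textbf{23} (2018), paper no. 24.
\bibitem{BCK95} G. Ben Arous, M. Cranston and W. S. Kendall, \emph{Coupling constructions for hypoelliptic diffusions: two examples}, Stochastic Analysis (Ithaca, NY, 1993), Proc. Sympos. Pure Math. \textbf{57}, Amer. Math. Soc., 1995, 193--212.
\bibitem{BBC07} I. Benjamini, K. Burdzy and Z.-Q. Chen, \emph{Shy couplings}, Probab. Theory Related Fields \textbf{137} (2007), 345--377.
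\bibitem{BJ20} M. Bonnefont and N. Juillet, \emph{Couplings in $L^p$ distance of two Brownian motions and their L\'evy area}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{56} (2020), 543--565.
\bibitem{Cra91} M. Cranston, \emph{Gradient estimates on manifolds using coupling}, J. Funct. Anal. \textbf{99} (1991), 110--124.
\bibitem{Dri92} B. K. Driver, \emph{A Cameron--Martin type quasi-invariance theorem for Brownian motion on a compact Riemannian manifold}, J. Funct. Anal. \textbf{110} (1992), 272--376.
\bibitem{HS90} W. Hebisch and A. Sikora, \emph{A smooth subadditive homogeneous norm on a homogeneous group}, Studia Math. \textbf{96} (1990), 231--236.
\bibitem{Hor67} L. H\"ormander, \emph{Hypoelliptic second order differential equations}, Acta Math. \textbf{119} (1967), 147--171.
\bibitem{IL90} H. Ishii and P.-L. Lions, \emph{Viscosity solutions of fully nonlinear second-order elliptic partial differential equations}, J. Differential Equations \textbf{83} (1990), 26--78.
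\bibitem{Ken86} W. S. Kendall, \emph{Nonnegative Ricci curvature and the Brownian coupling property}, Stochastics \textbf{19} (1986), 111--129.
\bibitem{Ken07} W. S. Kendall, \emph{Coupling all the L\'evy stochastic areas of multidimensional Brownian motion}, Ann. Probab. \textbf{35} (2007), 935--953.
\bibitem{KP04} W. S. Kendall and C. J. Price, \emph{Coupling iterated Kolmogorov diffusions}, Electron. J. Probab. \textbf{9} (2004), 382--410.
\bibitem{LR86} T. Lindvall and L. C. G. Rogers, \emph{Coupling of multidimensional diffusions by reflection}, Ann. Probab. \textbf{14} (1986), 860--872.
\bibitem{Oka26} F. Okazaki, \emph{Stochastic Jacobi fields along discontinuous martingales on Riemannian submanifolds}, arXiv preprint, August 2026.
\bibitem{PPS13} Y. Peres, S. Popov and P. Sousi, \emph{On recurrence and transience of self-interacting random walks}, Bull. Braz. Math. Soc. \textbf{44} (2013), 841--867.
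\bibitem{Tho00} H. Thorisson, \emph{Coupling, Stationarity, and Regeneration}, Springer, New York, 2000.
\end{thebibliography}

\end{document}
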